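\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\D}{\mathbf D}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\DMe}{\mathbf{DM}^{eff}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}

\title[Derived categories of homotopy invariant sheaves]{Derived categories of homotopy invariant sheaves and the conjectures of Beilinson and Parshin}
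\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F42, 18G80, 19E15}
\keywords{Triangulated categories of motives, recollements, Parshin's conjecture}

\begin{abstract}
Voevodsky's category of effective motives is the left-hand term of a recollement whose other two terms are derived categories of Grothendieck categories. We ask whether it is itself the derived category of homotopy invariant sheaves with transfers. For rational coefficients over a finite field, we prove that this happens if and only if Parshin's conjecture holds and rational and numerical equivalence agree. If the coefficients are not rational, or the characteristic is zero, we prove that no functor of finite amplitude from the derived category of any Abelian category reaches all motives. The answer is negative over global function fields as well.
\end{abstract}

\maketitle

\section{Introduction}

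Let $k$ be a perfect field and $\Lambda$ a nonzero commutative ring. Write $Shv$ for the category of Nisnevich sheaves of $\Lambda$-modules with transfers on smooth $k$-schemes, and $HI$ for its localizing subcategory of homotopy invariant sheaves. Voevodsky's category $\DMe(k,\Lambda)$ consists of the objects of $\D(Shv)$ whose homology lies in $HI$~\cite{Voe2}. Garkusha and Jones~\cite[Theorem~5]{GJ} showed that the sequence $HI\to Shv\to Shv/HI$ gives rise to a recollement
$$\DMe(k,\Lambda)\longrightarrow\D(Shv)\longrightarrow\D(Shv/HI)$$
(they work with $\Z$ and its localizations). Two of its terms are the derived categories of the corresponding Grothendieck categories. For the remaining term one only has a comparison functor
$$\Phi:\D(HI)\longrightarrow\DMe(k,\Lambda).$$
If $\Phi$ is an equivalence, then the theory of motives is the homological algebra of the single Grothendieck category $HI$. The purpose of this paper is to find out when this is so.

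The question turns out to be an arithmetic one. Recall two conjectures on smooth projective varieties $Y$ over finite fields.
\begin{itemize}
\item \emph{Parshin's conjecture}: $K_i(Y)$ is torsion for $i>0$. Equivalently, the motivic cohomology $H^{m,n}(Y,\Q)$ vanishes for $m\ne2n$.
\item \emph{Beilinson's conjecture}: every numerically trivial element of $CH^*(Y)_\Q$ is zero.
\end{itemize}
Our main result is the following (see Theorem~\ref{main}). Here $\DM(k,\Lambda)$ is the category of non-effective motives with its homotopy $t$-structure, whose heart is the category of Rost's cycle modules~\cite{Deg2}.

\begin{thm}\label{intro1}
Suppose $k$ is algebraic over $\F_p$ and $\Lambda$ is a $\Q$-algebra. The following are equivalent:
\begin{enumerate}
\item $\Phi$ is an equivalence;
\item $\Ext^n_{HI}(F,G)\to\Ext^n_{Shv}(F,G)$ is bijective for all $F,G\in HI$ and all $n$;
\item the motive of every smooth variety is isomorphic in $\D(Shv)$ to a complex of homotopy invariant sheaves;
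\item $\DM(k,\Lambda)$ is $t$-exactly equivalent to the derived category of an Abelian category;
\item the conjectures of Parshin and Beilinson hold in characteristic $p$.
\end{enumerate}
\end{thm}

Conditions (1)--(4) mention neither projective varieties, nor intersection numbers, nor the vanishing of any motivic cohomology group. Condition (2) says that $HI\subset Shv$ is a homological embedding in the sense of~\cite{Psa}.

For other coefficients, and in characteristic zero, the answer is negative. Moreover, it does not help to replace $HI$ by another Abelian category or to move the $t$-structure by a bounded amount (see Theorem~\ref{nogo}).

\begin{thm}\label{intro2}
Suppose that $\Lambda$ is not a $\Q$-algebra or that $k$ has characteristic zero. Let $\mathcal A$ be an Abelian category and $\Psi:\D(\mathcal A)\to\DMe(k,\Lambda)$ a triangulated functor of finite amplitude. Then there is a smooth variety whose motive is not a direct summand of any object $\Psi(C)$.
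\end{thm}

It remains to consider rational coefficients over fields that are transcendental over $\F_p$ (see Theorem~\ref{charp}).

\begin{thm}\label{intro3}
Suppose $k$ has characteristic $p$, $\Lambda$ is a $\Q$-algebra, and one of the conditions {\rm(1)--(4)} holds. Then $K^M_*(F)_\Q=K_*(F)_\Q$ for every field $F$ of characteristic $p$, and the transcendence degree of $k$ over $\F_p$ is not equal to one.
\end{thm}

One case is left open: $\Lambda$ is a $\Q$-algebra and $k$ has transcendence degree at least two over $\F_p$. If that degree is finite, Theorem~\ref{charp} shows that (1)--(4) would contradict the conjecture of Bass and Tate. In all other cases, each of (1)--(4) holds exactly when $\Lambda$ is a $\Q$-algebra, $k$ is algebraic over a finite field, and (5) is true. We do not prove the conjectures in (5).

All three theorems rest on one observation. A complex of homotopy invariant sheaves can be truncated stupidly without leaving $\DMe$, and this forces the higher homology of a motive to die on a dense open subset. By duality one gets a Lefschetz-type injectivity theorem for motivic cohomology. Over a finite field, that theorem drives an induction on dimension.

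Let us indicate what comes from earlier work. Motives of generic points were studied by Beilinson~\cite{Bei} and D\'eglise~\cite{Deg1,Deg3}, and Lemma~\ref{summand} is a form of D\'eglise's residue construction. Morel and Sawant~\cite{MS} compare the two kinds of derived category for sheaves without transfers and exploit the projectivity of Tate objects. The failure of (1) that is visible on the Tate motives (Example~\ref{tate}) is in the same spirit and is probably known to experts. The implication from (5) to (1) and (4) is the semisimplicity argument of Jannsen~\cite{Jan} and Kahn~\cite{Kahn}, and our use of alterations follows Geisser~\cite{Gei}. As far as we know, the converse implications in Theorem~\ref{intro1} are new, as are Theorems~\ref{intro2} and~\ref{intro3}.

\section{Triangulated categories of motives}

This section lists the results on motives that will be used; see~\cite{Voe1,Voe2,MVW}. A \emph{variety} is a connected separated $k$-scheme of finite type. Complexes are indexed homologically, and $h_n(C)$ is the $n$-th homology sheaf of $C$. We write $M(X)$ for the motive of $X$ and put $h_n(X)=h_n(M(X))$.

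\begin{enumerate}
\item[(V1)] The motives of smooth varieties are compact generators of $\DMe(k,\Lambda)$, and $h_n(X)=0$ for $n<0$. The sheaf $h_n(C)$ is associated with the presheaf $X\mapsto\Hom(M(X)[n],C)$. Hence
\begin{equation}\label{stalk}
h_n(C)(k(X))=\colim_U\Hom(M(U)[n],C),
\end{equation}
where $U$ runs over the dense open subsets of $X$. A sheaf in $HI$ that vanishes on all function fields is zero.

\item[(V2)] There are Mayer--Vietoris triangles, and $M(X)(c)[c]$ is naturally a direct summand of $M(X\times\Gm^c)$. If $U$ is a dense open subset of a smooth variety $X$, the Gysin triangles show that the cone of $M(U)\to M(X)$ lies in the triangulated subcategory generated by the $M(Y)(c)$ with $Y$ smooth and $c\geqslant1$.

\item[(V3)] The functor $\DMe(k,\Lambda)\to\DM(k,\Lambda)$ is fully faithful~\cite{Voe3}. The homotopy $t$-structure on the target is non-degenerate, and the right adjoint $\omega$ is $t$-exact~\cite{Deg2}.

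\item[(V4)] If $Y$ is smooth and projective of dimension $d$, then $M(Y)$ has dual $M(Y)(-d)[-2d]$. Thus $\Hom(M(X),M(Y)[i])=H^{2d+i,d}(X\times Y,\Lambda)$ for smooth $X$.
\end{enumerate}

For $\Lambda=\Q$ we also use motivic cohomology $H^{m,n}(Z)$ and motivic cohomology with compact supports $H_c^{m,n}(Z)$ of possibly singular schemes. The following facts are proved in~\cite[Section~4]{Voe2} under resolution of singularities, and in~\cite{Kel} without it.

\begin{enumerate}
\item[(V5)] The groups $H_c^{m,n}$ are contravariant for proper morphisms and agree with $H^{m,n}$ on proper schemes. A closed subscheme $T\subset Z$ gives a long exact sequence
$$H_c^{m-1,n}(T)\to H_c^{m,n}(Z-T)\to H_c^{m,n}(Z)\to H_c^{m,n}(T),$$
compatible with proper pullback. Pullback along a finite flat surjection of smooth schemes is injective on $H_c^{m,n}$, by the transfer.

\item[(V6)] For $U$ smooth of dimension $d$ there is an isomorphism
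$$H_c^{m,n}(U)\cong\Hom_{\DM}\bigl(\Q(d)[2d],M(U)(n)[m]\bigr),$$
natural for open immersions. The motives of smooth projective varieties generate $\DMe(k,\Q)$.
\end{enumerate}

\section{Complexes of homotopy invariant sheaves and generic points}

\begin{definition}
For $n\geqslant1$, we say that $(k,\Lambda)$ has the \emph{generic vanishing property $(G_n)$} if every smooth variety $X$ has a dense open subset $U$ such that the morphism of sheaves $h_n(U)\to h_n(X)$ is zero.
\end{definition}

If $\Lambda$ is a $\Q$-algebra, then $h_n(X)$ is obtained from its rational version by tensoring with $\Lambda$. In that case $(G_n)$ holds for $\Lambda$ if and only if it holds for $\Q$.

\begin{lemma}\label{die}
Let $f:M(X)\to C$ be a morphism in $\DMe(k,\Lambda)$, where $X$ is a smooth variety and $h_0(C)=0$. Then $f$ vanishes on $M(U)$ for some dense open $U\subset X$. If $h_n(f)$ is injective, then $h_n(U)\to h_n(X)$ is zero.
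\end{lemma}

\begin{proof}
The first assertion is~\eqref{stalk} in degree zero, and the second follows from it.
\end{proof}

A triangulated functor $\Psi:\D(\mathcal A)\to\DMe(k,\Lambda)$ has \emph{amplitude at most $a$} if, for every $j$, it takes complexes with homology in degrees $\geqslant j$ to complexes with homology in degrees $\geqslant j-a$, and complexes with homology in degrees $\leqslant j$ to complexes with homology in degrees $\leqslant j+a$. The functor $\Phi$ has amplitude zero.

\begin{proposition}\label{amplitude}
Suppose $\Psi$ has amplitude at most $a$ and the motive of every smooth variety is a direct summand of an object of the form $\Psi(C)$. Then $(G_n)$ holds for all $n>2a$.
\end{proposition}

\begin{proof}
Let $M(X)$ be a summand of $\Psi(C)$. Let $C'\subset C$ be the subcomplex formed by the terms of degree $\leqslant a$, and put $C''=C/C'$. Then $\Psi(C')$ has homology in degrees $\leqslant2a$, and $\Psi(C'')$ has homology in degrees $\geqslant1$. The triangle $\Psi(C')\to\Psi(C)\to\Psi(C'')$ shows that the composite $M(X)\to\Psi(C)\to\Psi(C'')$ is injective on $h_n$ for $n>2a$. Now apply Lemma~\ref{die}.
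\end{proof}

\begin{proposition}\label{ext}
The maps $\Ext^n_{HI}(F,G)\to\Ext^n_{Shv}(F,G)$ are bijective for all $F,G\in HI$ and all $n$ if and only if $(G_n)$ holds for all $n\geqslant1$.
\end{proposition}

\begin{proof}
The Grothendieck category $HI$ has enough injectives. By dimension shifting, the first condition is equivalent to
\begin{equation}\label{acyclic}
\Hom_{\DMe}(F,I[j])=0\quad\text{for all $F\in HI$, all injective $I\in HI$ and all $j>0$.}
\end{equation}

Assume~\eqref{acyclic}. Given $X$ and $n\geqslant1$, embed $h_n(X)$ in an injective $I$. Write $M=M(X)$ and consider the triangle
$$h_n(X)[n]\to\tau_{\leqslant n}M\to\tau_{<n}M.$$
Its last term is a finite extension of the objects $h_j(X)[j]$ with $0\leqslant j<n$, so it has no nonzero morphisms to $I[n+1]$. The embedding therefore extends to $\tau_{\leqslant n}M\to I[n]$. The composite $M\to I[n]$ is injective on $h_n$, and Lemma~\ref{die} gives $(G_n)$.

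Conversely, assume $(G_n)$ for all $n\geqslant1$, and let $I\in HI$ be injective. By Brown representability the functor $C\mapsto\Hom(h_0(C),I)$ on $\DMe(k,\Lambda)$ is represented by an object $E$. By~\eqref{stalk},
$$h_{-n}(E)(k(X))=\colim_U\Hom(h_n(U),I).$$
This is zero for $n<0$ by (V1), and for $n>0$ by $(G_n)$ applied to each $U$. So $E$ lies in $HI$. There it represents $\Hom(-,I)$, whence $E=I$. It follows that $\Hom(F,I[j])=\Hom(h_j(F),I)=0$ for $j>0$.
\end{proof}

To pass to Tate twists we need the fact that they survive the removal of a closed subset.

\begin{lemma}\label{summand}
Let $X$ be a smooth variety, $c\geqslant0$, and let $V\subset X\times\Gm^c$ be a dense open subset. There is a dense open $U\subset X$ such that the natural morphism $M(U)(c)[c]\to M(X\times\Gm^c)$ factors through $M(V)$.
\end{lemma}

\begin{proof}
The case $c=0$ is trivial. Suppose $c=1$. Let $Z$ be the closure in $X\times\A^1$ of the complement of $V$ in $X\times\Gm$. No component of $Z$ lies in $X\times0$, so $U=\{x\mid(x,0)\notin Z\}$ is dense and open in $X$. Put $W=(U\times\A^1)-Z$ and $W'=W\cap(U\times\Gm)$. Then $W'\subset V$, and $W$ and $U\times\Gm$ cover $U\times\A^1$. We get a triangle
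$$M(W')\to M(W)\oplus M(U\times\Gm)\to M(U\times\A^1).$$
The summand $M(U)(1)[1]$ of $M(U\times\Gm)$ maps to zero in $M(U\times\A^1)$. Hence its inclusion lifts to $M(W')$, as required.

For $c>1$, the case just treated gives a dense open $V'\subset X\times\Gm^{c-1}$ and a morphism $M(V')(1)[1]\to M(V)$. Induction gives $U$ and a morphism $M(U)(c-1)[c-1]\to M(V')$. Twist the second morphism and compose it with the first.
\end{proof}

\begin{corollary}\label{twist}
Let $c\geqslant0$.
\begin{enumerate}
\item There are isomorphisms $\Hom(\Lambda(c)[c+i],C)\cong\Hom(\Lambda(c)[c],h_i(C))$, natural in $C\in\DMe(k,\Lambda)$.
\item If $(G_n)$ holds, then every smooth variety $X$ has a dense open subset $U$ such that $M(U)(c)[c]\to M(X)(c)[c]$ is zero on $h_n$. In particular, $h_n(\Lambda(c)[c])=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $f:\Lambda(c)[c]\to C$ be a morphism with $h_0(C)=0$. By Lemma~\ref{die} the composite $M(\Gm^c)\to\Lambda(c)[c]\to C$ vanishes on $M(V)$ for some dense open $V$. Lemma~\ref{summand} with $X=\Spec k$ then gives $f=0$. After shifting, $\Hom(\Lambda(c)[c+i],-)$ kills every object with $h_i=0$. The assertion follows from the truncation triangles of $C$.

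(2) Apply $(G_n)$ to $X\times\Gm^c$ and use Lemma~\ref{summand}.
\end{proof}

\begin{example}\label{tate}
For $c\geqslant2$ and any $k$, the motivic complex $\Z(c)$ is not isomorphic in $\D(Shv)$ to a complex of homotopy invariant sheaves. Indeed, suppose $\Z(c)[c]$ is such a complex. Its projection onto the part of degree $\geqslant1$ is injective on $h_n$ for $n\geqslant1$, and is zero by Corollary~\ref{twist}(1). So $h_n(\Z(c)[c])=0$ for all $n\geqslant1$. Then $h_c(\Z/\ell(c)[c])=0$ for every prime $\ell$. But $H^{0,c}(k(\mu_\ell),\Z/\ell)\ne0$ when $\ell$ is invertible in $k$.
\end{example}

The next statement is the geometric content of generic vanishing.

\begin{proposition}\label{lefschetz}
Let $\Lambda=\Q$ and let $Y$ be a smooth projective variety of dimension $d$. Suppose that $i=n+d-m$ is positive and that $(G_i)$ holds. Then there is a closed subset $Z\subsetneq Y$ such that the restriction $H^{m,n}(Y)\to H^{m,n}(Z)$ is injective.
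\end{proposition}

\begin{proof}
We may assume $n\geqslant0$. By (V5) it is enough to find a dense open $U\subset Y$ for which $H_c^{m,n}(U)\to H_c^{m,n}(Y)$ is zero.

If $c=n-d\geqslant0$, then (V3) and (V6) give
$$H_c^{m,n}(U)\cong\Hom\bigl(\Q[i],M(U)(c)[c]\bigr)=h_i\bigl(M(U)(c)[c]\bigr)(k),$$
and we use Corollary~\ref{twist}(2). If $j=d-n>0$, then (V3), (V6) and Corollary~\ref{twist}(1) give
$$H_c^{m,n}(U)\cong\Hom\bigl(\Q(j)[j+i],M(U)\bigr)\cong\Hom\bigl(\Q(j)[j],h_i(U)\bigr),$$
and we use $(G_i)$ itself.
\end{proof}

\section{Integral coefficients and fields of characteristic zero}

In this section $M_\Z(X)$ denotes the motive with integral coefficients, and $C/\ell$ is the cone of multiplication by $\ell$ on $C$.

\begin{lemma}\label{modl}
Suppose that the prime $\ell$ is not invertible in $\Lambda$, that $n\geqslant2$, and that $(k,\Lambda)$ satisfies $(G_{n-1})$ and $(G_n)$. Then every smooth variety $X$ has a dense open subset $U$ such that $M_\Z(U)/\ell\to M_\Z(X)/\ell$ is zero on $h_n$.
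\end{lemma}

\begin{proof}
Choose dense open subsets $U\subset U_1\subset X$ such that $h_n(U_1)\to h_n(X)$ and $h_{n-1}(U)\to h_{n-1}(U_1)$ are zero. Then $h_n(M(U)/\ell)$ maps into the image of $h_n(U_1)$ in $h_n(M(U_1)/\ell)$. Hence it maps to zero in $h_n(M(X)/\ell)$.

As a complex of Abelian sheaves, $M(X)/\ell$ is $M_\Z(X)\otimes^L(\Lambda\otimes^L\Z/\ell)$. In $\D(\Z)$ the complex $\Lambda\otimes^L\Z/\ell$ is the sum of its shifted homology groups, and $\Lambda/\ell\Lambda$ is a nonzero $\F_\ell$-vector space. So $\Z/\ell$ is a direct summand of this complex. Therefore $M_\Z(X)/\ell$ is a direct summand of $M(X)/\ell$, naturally in $X$.
\end{proof}

When $\ell$ is the characteristic, Tate motives do not supply the classes we need. We shall use abelian varieties instead, together with the following Frobenius argument.

\begin{lemma}\label{frobenius}
Let $k$ be perfect of characteristic $p$, and let $U$ be a dense open subset of a smooth $k$-scheme $X$. Then
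$$\Hom(\Z[i],M_\Z(U)/p)\to\Hom(\Z[i],M_\Z(X)/p)$$
is bijective for all $i$.
\end{lemma}

\begin{proof}
By (V2) it suffices to prove that the graded group $H(Y)=\Hom(\Z[*],M_\Z(Y)(1))$ is uniquely $p$-divisible for every smooth $Y$.

The groups $\Hom(\Z[*],M_\Z(Y))$ are the homology of the Suslin complex $Cor(\Delta^\bullet,Y)$. We claim that the relative Frobenius $F_Y:Y\to Y^{(p)}$ induces an isomorphism on them. For $\alpha\in Cor(\Delta^r,Y)$ we have
$$F_Y\circ\alpha=\alpha^{(p)}\circ F_{\Delta^r}.$$
Indeed, for irreducible $\alpha$ the two sides have the same irreducible support and the same degree over $\Delta^r$. The map $\alpha\mapsto\alpha^{(p)}$ is an isomorphism of complexes, because $k$ is perfect. The cosimplicial endomorphism $F_{\Delta^\bullet}$ is joined to the identity by the cosimplicial homotopy $(x,s)\mapsto(1-s)x+sF_{\Delta^\bullet}(x)$. It therefore acts as the identity on the homology of Suslin complexes (see~\cite[Lecture~2]{MVW}). This proves the claim.

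Apply the claim to $Y\times\Gm$. The Frobenius of $\Gm$ fixes $1$ and acts on $\Z(1)$ as multiplication by $p$. Hence $p\cdot F_Y(1)$ induces a bijection $H(Y)\to H(Y^{(p)})$. So $p$ is injective on $H(Y)$ and surjective on $H(Y^{(p)})$. These two groups are isomorphic by base change along the Frobenius of $k$, and the lemma follows.
\end{proof}

\begin{theorem}\label{nogo}
Suppose that $\Lambda$ is not a $\Q$-algebra or that $k$ has characteristic zero. Then $(G_{n-1})$ and $(G_n)$ do not both hold, for any $n\geqslant2$. Consequently, if $\Psi:\D(\mathcal A)\to\DMe(k,\Lambda)$ is a triangulated functor of finite amplitude, then some smooth variety has a motive that is not a direct summand of any $\Psi(C)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Proposition~\ref{amplitude}. For the first, assume that both properties hold.

Suppose that $\Lambda$ is a $\Q$-algebra, so that $k$ has characteristic zero. By Corollary~\ref{twist}(2) we have $h_n(\Q(n+1)[n+1])=0$. Evaluating at $k'=k(\sqrt{-1})$ gives $H^{1,n+1}(k',\Q)=0$. Rational motivic cohomology of fields is injective under field extensions, by transfers and specialization. So this group contains
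$$H^{1,n+1}\bigl(\Q(\sqrt{-1}),\Q\bigr)=K_{2n+1}\bigl(\Q(\sqrt{-1})\bigr)_\Q,$$
which has dimension one by Borel's theorem~\cite{Bor}. This is a contradiction.

Otherwise some prime $\ell$ is not invertible in $\Lambda$. Suppose first that $\ell$ is invertible in $k$. Lemma~\ref{modl} for $\Gm^n$, together with Lemma~\ref{summand}, gives $h_n(\Z/\ell(n)[n])=0$. The value of this sheaf at $k(\mu_\ell)$ is $H^{0,n}(k(\mu_\ell),\Z/\ell)$. That group contains the $n$-th power of a primitive $\ell$-th root of unity, which is nonzero in \'etale cohomology. This is again a contradiction.

Finally, suppose that $\ell=p$ is the characteristic of $k$. Take an ordinary elliptic curve $E$ over $k$ and a finite extension $k'/k$ over which $E$ has a nonzero $p$-torsion point. Put $X=E^n$. By (V4) and the theorem of Geisser and Levine~\cite{GL},
$$h_n(M_\Z(X)/p)(k')=H^{n,n}(X_{k'},\Z/p)=H^0(X_{k'},\Omega^n_{\log}).$$
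A nontrivial $p$-torsion line bundle on $E_{k'}$ gives a nonzero global logarithmic $1$-form. The product of its $n$ pullbacks to $X_{k'}$ is a nonzero element of the last group. By Lemma~\ref{frobenius} over $k'$, this element comes from $h_n(M_\Z(U)/p)(k')$ for every dense open $U\subset X$. This contradicts Lemma~\ref{modl}.
\end{proof}

\section{Rational motives over finite fields}

Throughout this section $k$ is algebraic over $\F_p$ and motivic cohomology has rational coefficients.

The conjectures of Parshin and Beilinson hold over all finite fields of characteristic $p$ if and only if the same two statements hold for all smooth projective $k$-schemes. Indeed, every such scheme, and every class on it, is defined over a finite subfield of $k$. Conversely, if $Y_0$ is smooth and projective over a finite field, then the pullback to $Y_0\otimes_{\F_p}k$ is injective and preserves numerical triviality, by transfers and the projection formula. So we may work over $k$.

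The closed subsets produced by Proposition~\ref{lefschetz} may be singular. The following lemma deals with this.

\begin{lemma}\label{singular}
Suppose Parshin's conjecture holds for smooth projective $k$-schemes of dimension less than $d$. Let $Z$ be a proper $k$-scheme of dimension less than $d$. Then there is a morphism $Z'\to Z$, with $Z'$ smooth and projective of dimension less than $d$, such that $H^{m,n}(Z)\to H^{m,n}(Z')$ is injective whenever $m\leqslant2n$. In particular, $H^{m,n}(Z)=0$ for $m<2n$.
\end{lemma}

\begin{proof}
The last assertion follows from the first. We prove the first by induction on $\dim Z$, starting with the empty scheme. We may assume that $Z$ is reduced.

By de Jong's theorem~\cite{dJ}, each irreducible component of $Z$ has a smooth projective alteration. Let $Z_1$ be the disjoint union of these. Choose a smooth dense open $V\subset Z$ whose preimage $V_1\subset Z_1$ is finite and flat over $V$. The complements $T=Z-V$ and $T_1=Z_1-V_1$ have smaller dimension than $Z$.

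Let $m\leqslant2n$. By induction $H^{m-1,n}(T_1)=0$. Hence, by (V5), both maps
$$H_c^{m,n}(V)\to H_c^{m,n}(V_1)\to H^{m,n}(Z_1)$$
are injective. A class in $H^{m,n}(Z)$ that vanishes on $T$ comes from $H_c^{m,n}(V)$. If it also vanishes on $Z_1$, it is therefore zero. So we can take $Z'=Z_1\sqcup T'$, where $T'\to T$ is given by induction.
\end{proof}

\begin{proposition}\label{toBP}
If $(k,\Q)$ satisfies $(G_i)$ for all $i\geqslant1$, then the conjectures of Parshin and Beilinson hold in characteristic $p$.
\end{proposition}

\begin{proof}
Let $Y$ be a smooth projective variety of dimension $d\geqslant0$, and assume that both conjectures hold in dimension less than $d$. The groups $H^{m,n}(Y)$ vanish for $m>2n$, so let $m\leqslant2n$. We must show that $H^{m,n}(Y)=0$ if $m<2n$, and that numerically trivial classes vanish if $m=2n$.

Suppose $m<n+d$. By Proposition~\ref{lefschetz} and Lemma~\ref{singular} there is a morphism $f:Z'\to Y$, with $Z'$ smooth and projective of dimension less than $d$, such that
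$$f^*:H^{m,n}(Y)\to H^{m,n}(Z')$$
is injective. If $m<2n$, the target is zero. If $m=2n$ and $\alpha\in CH^n(Y)_\Q$ is numerically trivial, then so is $f^*\alpha$, by the projection formula. Hence $f^*\alpha=0$, and so $\alpha=0$.

Suppose $m\geqslant n+d$. In the coniveau spectral sequence, a point $y$ of codimension $r$ contributes to $H^{m,n}(Y)$ through $H^{m-2r,n-r}(k(y))$. This group is zero unless $r\geqslant m-n$. So $H^{m,n}(Y)=0$ for $m>n+d$, while $H^{n+d,n}(Y)$ is a quotient of
$$\bigoplus_{y\text{ closed}}K^M_{n-d}(k(y))_\Q.$$
The groups $k(y)^\times$ are torsion, so this sum vanishes unless $n=d$.

The only group left is $H^{2d,d}(Y)=CH_0(Y)_\Q$. Every zero-cycle is supported on a connected curve in $Y$ when $d>0$, and Jacobians over $k$ have only torsion points. Hence the degree map on $CH_0(Y)_\Q$ is injective, which is Beilinson's conjecture for this group.
\end{proof}

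\begin{proposition}\label{fromBP}
Suppose the conjectures of Parshin and Beilinson hold in characteristic $p$, and let $\Lambda$ be a $\Q$-algebra. Then $\Phi$ is an equivalence, and $\DM(k,\Lambda)$ is $t$-exactly equivalent to the derived category of a Grothendieck category.
\end{proposition}

\begin{proof}
By (V4) and Beilinson's conjecture, the direct summands of motives of smooth projective schemes in $\DMe(k,\Q)$ form the category of effective numerical motives. This category is semisimple Abelian by Jannsen's theorem~\cite{Jan}. Let $N_\alpha$ be its simple objects. They are compact generators by (V6). By (V4) and Parshin's conjecture, $\Hom(N_\alpha,N_\beta[i])=0$ unless $\alpha=\beta$ and $i=0$.

The rings $D_\alpha=\End(N_\alpha)$ are division rings. For any $C$, choose a basis of each $D_\alpha$-module $\Hom(N_\alpha[i],C)$. These bases define an isomorphism from a direct sum of objects $N_\alpha[i]$ to $C$. It follows that every triangle in $\DMe(k,\Q)$ splits. In particular the truncation triangles split, so the indecomposable object $N_\alpha$ has exactly one nonzero homology sheaf. Call it $S_\alpha$. Then $N_\alpha$ is a shift of $S_\alpha$, and
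$$\Hom(S_\alpha[i],C)=\Hom(S_\alpha,h_i(C)).$$

By adjunction the sheaves $P_\alpha=S_\alpha\otimes\Lambda$ are compact generators of $\DMe(k,\Lambda)$, and they satisfy the same formula. Thus they are small projective generators of $HI$, and the formula also holds in $\D(HI)$. So $\Phi$ is bijective on $\Hom(P_\alpha[i],C)$ for every $C\in\D(HI)$. Since $\Phi$ preserves direct sums and the $P_\alpha$ generate both categories, $\Phi$ is an equivalence.

The same argument applies to $\DM(k,\Lambda)$, using all simple numerical motives. It gives compact generators $P_\alpha$ in the heart satisfying the same formula. Their only nonzero graded morphisms are their endomorphisms in degree zero. By Keller's theorem~\cite{Kell}, $\DM(k,\Lambda)$ is equivalent to the derived category of the product of the module categories over the rings $D_\alpha\otimes\Lambda$. The formula shows that this equivalence is $t$-exact.
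\end{proof}

\begin{theorem}\label{main}
Let $k$ be algebraic over $\F_p$ and let $\Lambda$ be a $\Q$-algebra. Then conditions {\rm(1)--(5)} of Theorem~\ref{intro1} are equivalent. They hold if and only if $(G_n)$ holds for all $n\geqslant1$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3). Each of (2), (3) and (4) implies $(G_n)$ for all $n\geqslant1$:
\begin{itemize}
\item for (2), this is Proposition~\ref{ext};
\item for (3), apply Proposition~\ref{amplitude} to $\Phi$;
\item for (4), apply Proposition~\ref{amplitude} to the composite of the given equivalence with $\omega$. By (V3), this composite has amplitude zero and is essentially surjective.
\end{itemize}
The properties $(G_n)$ imply (5) by Proposition~\ref{toBP}. Finally, (5) implies (1) and (4) by Proposition~\ref{fromBP}.
\end{proof}

The three implications in the list use no assumption on $k$ or $\Lambda$. Combining them with Theorem~\ref{nogo}, we obtain the following.

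\begin{corollary}
If $\Lambda$ is not a $\Q$-algebra or $k$ has characteristic zero, then each of the conditions {\rm(1)--(4)} of Theorem~\ref{intro1} fails.
\end{corollary}

\section{Rational motives over other fields of positive characteristic}

Bass and Tate conjectured that $K_n^M(F)$ is torsion when $F$ has characteristic $p$ and $n$ exceeds the transcendence degree of $F$ over $\F_p$. They proved this in transcendence degree one~\cite{BT}. The general case follows from the conjectures of Tate and Beilinson~\cite{Gei}.

\begin{theorem}\label{charp}
Let $k$ have characteristic $p$ and transcendence degree $\delta$ over $\F_p$, and let $\Lambda$ be a $\Q$-algebra. Suppose one of the conditions {\rm(1)--(4)} of Theorem~\ref{intro1} holds. Then:
\begin{enumerate}
\item[(a)] $K^M_*(F)_\Q=K_*(F)_\Q$ for every field $F$ of characteristic $p$;
\item[(b)] if $1\leqslant\delta<\infty$, then $K^M_{\delta+1}(k')_\Q\ne0$ for some finite extension $k'/k$. In particular, $\delta\ne1$.
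\end{enumerate}
\end{theorem}

\begin{proof}
As we have just seen, $(k,\Q)$ satisfies $(G_i)$ for all $i\geqslant1$.

(a) By Corollary~\ref{twist}(2), $H^{m,n}(F,\Q)=0$ for $m\ne n$ and every function field $F$ over $k$. Every finitely generated field of characteristic $p$ embeds in such a function field, and rational motivic cohomology is injective under field extensions. Passing to colimits, we get the same vanishing for all fields of characteristic $p$. This is equivalent to (a), because $K_n(F)_\Q=\bigoplus_jH^{2j-n,j}(F,\Q)$ and $H^{n,n}(F,\Z)=K_n^M(F)$.

(b) We use a standard family of elliptic curves with an unramified symbol. Let $t_1,\dots,t_\delta$ be a transcendence basis of $k$. Make the rational function field $K_0=\F_p(x,y,t_2,\dots,t_\delta)$ into an extension of $\F_p(t_1,\dots,t_\delta)$ by putting
$$t_1=x+y+z,\qquad z=(xy)^{-1}.$$
Let $K$ be a compositum of $K_0$ and $k$ over $\F_p(t_1,\dots,t_\delta)$. It is the function field of a smooth projective curve $C$ over $k$. Consider
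$$\beta=\{x,y,t_2,\dots,t_\delta\}\in K^M_{\delta+1}(K)_\Q.$$
Iterated residues show that this symbol is nonzero over $K_0$. It stays nonzero over $K$, since $K/K_0$ is algebraic.

We claim that $\beta$ has zero residue at every closed point $v$ of $C$. The $t_i$ are units at $v$, so it suffices to treat $\{x,y\}$. There is nothing to prove if $x$, $y$, $z$ are units at $v$. Otherwise the least of their three valuations is negative, because the three add up to zero. Since $x+y+z$ is a unit, that least value is attained by exactly two of the functions, and their ratio has residue $-1$. Modulo torsion $\{x,y\}=\{y,z\}=\{z,x\}$, so we may assume that these two functions are $x$ and $y$. Then $\{x,y\}=\{x,-y/x\}$, where $-y/x$ is a unit with residue $1$. The claim follows.

By the localization sequence, $\beta$ comes from a nonzero class in $H^{\delta+1,\delta+1}(C,\Q)$. Apply Proposition~\ref{lefschetz} with $d=1$ and $m=n=\delta+1$, so that $i=1$. It shows that this class has a nonzero restriction to some closed point $\Spec k'$ of $C$. Hence $K^M_{\delta+1}(k')_\Q\ne0$. For $\delta=1$ this contradicts the theorem of Bass and Tate.
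\end{proof}

\end{document}
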